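\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}{\it Remark\/}

\newcommand{\pa}{\partial}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\om}{\omega}
\newcommand{\oms}{\omega^\sharp}

\begin{document}

\title[Exact regularity of the hyperbolic radius]{Boundary blow-up and
the exact regularity of the hyperbolic radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v$ be the hyperbolic radius of a bounded Lipschitz domain
$\Omega\subset\RR^n$, $n\geq2$. We show that, for $1\leq k\leq n$, $v$ is
of class $C^k$ up to the boundary if and only if $\Omega$ is of class
$C^k$; no H\"older or Dini condition is needed. For every modulus of
continuity $\om$, we also find all the domains for which
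$v\in C^{k,\om}(\Ob)$. If $k<n$, they are the domains of class
$C^{k,\om}$; if $k=n$, an explicit integral condition must be added. In
three dimensions, $v\in C^{3,1}(\Ob)$ if and only if $\pa\Omega$ is a
smooth Willmore surface. The proof rests on sub- and super-solutions for
the level sets of $v$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\RR^n$, $n\geq2$, be a bounded Lipschitz domain, and let
$d$ be the distance to $\pa\Omega$. Consider the maximal solution $u$ of
the Liouville or Loewner--Nirenberg equation
\begin{equation}\label{eq:u}
\Delta u=4e^{2u}\quad(n=2),\qquad
\Delta u=n(n-2)u^{\frac{n+2}{n-2}}\quad(n\geq3).
\end{equation}
The \emph{hyperbolic radius} is $v=e^{-u}$ if $n=2$, and $v=u^{-2/(n-2)}$
if $n\geq3$. It is smooth and positive in $\Omega$, continuous on $\Ob$,
and satisfies
\begin{equation}\label{eq:v}
v\Delta v=\frac n2(|\nabla v|^2-4)\ \text{ in }\Omega,\qquad
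v=0\ \text{ on }\pa\Omega;
\end{equation}
see \cite{LN,BF}. The following is known about its boundary behavior.
\begin{enumerate}
\item If $\Omega$ is of class $C^{2+\alpha}$, $0<\alpha<1$, then
$v\in C^{2+\alpha}(\Ob)$. Kichenassamy proved this for $n=2$ in \cite{K1},
and for $n\geq3$ in \cite{K2}.
\item If $\Omega$ is smooth, $v$ has an expansion in powers of $d$ and
$\ln d$ \cite{M,ACF}. The first singular term is a multiple of
$d^{n+1}\ln d$. For $n=3$, its coefficient is proportional to the Willmore
operator of $\pa\Omega$ \cite{ACF,GW}.
\item Expansions under finite H\"older regularity are given in
\cite{HS,HJ}, and a Schauder theory of every admissible order, for the
relevant degenerate operators and $0<\alpha<1$, in \cite{HX}.
\item The Yamabe problem for asymptotically hyperbolic metrics with
Lipschitz or Sobolev compactifications can be solved without loss of
regularity \cite{AILS,ALM}. In \cite{ALM}, the conformal factor has up to
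$n-1$ bounded derivatives, or up to $n$ derivatives in $L^p$.
\item For minimal and constant mean curvature hypersurfaces of hyperbolic
space, regularity at infinity without loss, below a critical order, is due
to Lin \cite{L} and Tonegawa \cite{T}.
\end{enumerate}

We ask for conditions on $\Omega$ which are both necessary and sufficient
for a given regularity of $v$. A \emph{modulus} is a continuous, concave,
nondecreasing function $\om$ on $[0,\infty)$ with $\om(0)=0$, normalized
by $\om(r)=1$ for $r\geq1$. A function is of class $C^{k,\om}$ if it is
$C^k$ and its derivatives of order $k$ have modulus of continuity
$O(\om)$. We write $C^{k,1}$ if $\om(r)=\min(r,1)$. With $\om$ we
associate the modulus
\[
\oms(r)=r\int_r^\infty\frac{\om(s)}{s^2}\,ds
       =\int_1^\infty\om(r\sigma)\frac{d\sigma}{\sigma^2}.
\]

If $\Omega$ is of class $C^1$ and $a\in\pa\Omega$, \emph{adapted
coordinates} $x=(x',x_n)$ have their origin at $a$, and $e_n$ as inner
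normal. Near $a$, the domain is then given by $x_n>\varphi_a(x')$, where
$\varphi_a$ is defined for $|x'|<2r_0$, and $r_0$ does not depend on $a$.
If $\Omega$ is of class $C^n$, let $P_a$ be the Taylor polynomial of
$\varphi_a$ of degree $n$ at the origin, and let
\[
\Theta_a(r)=\int_{r<|y|<r_0}\frac{\varphi_a(y)-P_a(y)}{|y|^{2n}}\,dy
  +\beta(P_a)\ln\frac{r_0}r .
\]
Here $y\in\RR^{n-1}$, and $\beta(P)$ is a universal polynomial in the
coefficients of $P$, computed by a finite recursion in section
\ref{ssec:formal}.

Our main result is:
\begin{theorem}\label{th:main}
Let $\Omega\subset\RR^n$ be a bounded Lipschitz domain, and $\om$ any
modulus.
\begin{enumerate}
\item[(i)] For $1\leq k\leq n$, $v\in C^k(\Ob)$ if and only if $\Omega$ is
of class $C^k$.
\item[(ii)] For $1\leq k<n$, $v\in C^{k,\om}(\Ob)$ if and only if $\Omega$
is of class $C^{k,\om}$.
\item[(iii)] $v\in C^{n,\om}(\Ob)$ if and only if $\Omega$ is of class
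$C^{n,\om}$ and there is a constant $C$ such that
\begin{equation}\label{eq:crit}
|\Theta_a(r)|\leq C\om(r)/r\quad\text{for all }a\in\pa\Omega,\ 0<r<r_0.
\end{equation}
\item[(iv)] If $\Omega$ is of class $C^{n,\om}$, then
$v\in C^{n,\oms}(\Ob)$. For every $\om$, there is a domain of class
$C^{n,\om}$ on which $v\in C^{n,\mu}(\Ob)$ holds only for moduli
$\mu\geq c\,\oms$, $c>0$.
\end{enumerate}
\end{theorem}

In low dimensions, condition (\ref{eq:crit}) takes a geometric form. In
the plane, the orders $k\geq3$ can be described as well.
\begin{theorem}\label{th:two}
Let $n=2$.
\begin{enumerate}
\item[(i)] $v\in C^{2,\om}(\Ob)$ if and only if $\Omega$ is of class
$C^{2,\om}$ and the curvature $\kappa$ of each boundary curve, as a
function of arc length, satisfies, uniformly in $s$ and $0<r<1$,
\[
\int_{r<|\sigma|<1}\frac{\kappa(s+\sigma)-\kappa(s)}{\sigma^2}\,d\sigma
 =O(\om(r)/r).
\]
\item[(ii)] Let $\Omega$ be simply connected, let $f$ map it conformally
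onto the unit disk, and let $k\geq3$. Then $v\in C^{k,\om}(\Ob)$ if and
only if $f\in C^{k,\om}(\Ob)$ and $f'\neq0$ on $\Ob$.
\end{enumerate}
\end{theorem}
\begin{theorem}\label{th:three}
Let $n=3$. Then $v\in C^{3,1}(\Ob)$ if and only if $\pa\Omega$ is of class
$C^\infty$ and satisfies the Willmore equation
$\Delta_{\pa\Omega}H+2H(H^2-K)=0$, where $H$ and $K$ are its mean and
Gauss curvatures.
\end{theorem}

\begin{remark}
If $\om(r)=r^\alpha$ on $[0,1]$, $0<\alpha<1$, then
$\oms\leq\om/(1-\alpha)$. Theorem \ref{th:main} therefore contains the
theorems of \cite{K1,K2}. It also settles the endpoints of the planar
theorem. That theorem remains true for $\alpha=0$. It fails for
$\alpha=1$, where the best modulus is $r\ln(1/r)$. In particular, the
expansion $v=2d-d^2(H+o(1))$, where $H$ is the mean curvature, holds in
every $C^2$ domain; see (\ref{eq:Q2}).
\end{remark}
\begin{remark}
The range of $k$ in theorem \ref{th:main}(i) is optimal in every
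dimension. Indeed, $\varphi_a(y)=|y|^{n+1}/\ln(1/|y|)$ is of class
$C^{n+1}$ near the origin, but $\Theta_a$ is unbounded, so that
$v\notin C^{n,1}(\Ob)$.
\end{remark}
\begin{remark}
Sufficiency in the H\"older scale, and in $C^{k,1}$ for $k<n$, is known or
accessible by the methods of items (1)--(4), and we do not claim it as
new. The same holds for theorem \ref{th:two}(ii) in the H\"older scale,
which is close to the Kellogg--Warschawski theorem. To our knowledge, the
new results are the $C^k$ statement, the treatment of arbitrary moduli,
the criterion (\ref{eq:crit}) with the sharp loss $\oms$, and theorem
\ref{th:three} for boundaries which are not assumed to be smooth.
\end{remark}


\section{Outline of proof and organization of the paper}

We work with $\rho=v/2$, which solves
\[
F[\rho]:=\rho\Delta\rho-\frac n2(|\nabla\rho|^2-1)=0.
\]
The Fuchsian reduction of \cite{K1} is built on the function $d$, which is
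too rough for our purposes. We take instead the value $t$ of $\rho$ as an
independent variable, and compare the level sets of $\rho$ with graphs
$x_n=t+h(y,t)$, $y=x'$. This is the partial hodograph transformation;
graphs over a vertical half-space play the same role in \cite{L,T}. The
equation for $h$ is
\[
N[h]=Lh+\mathcal R[h]=0,\qquad L=t\Delta-n\pa_t,
\]
where $\mathcal R$ is at least quadratic (section \ref{ssec:hodo}). We
write
\[
r=|(y,t)|,\qquad D_R=\{t>0,\ r<R\},\qquad [h]=|\nabla h|+t|\nabla^2h|.
\]

In the first two theorems below, $\Omega$ may be any bounded open set with
$0\in\pa\Omega$, and $\rho\in C(\Ob)\cap C^\infty(\Omega)$ any solution of
$F[\rho]=0$ which is positive in $\Omega$ and zero on $\pa\Omega$.
\begin{defn}
Let $\psi$ and $g$ be continuous. We say that $\pa\Omega$ \emph{lies
within $g$ of $\psi$} if $\Omega$ contains every point of $B_1$ with
$x_n>\psi(x')+g(|x'|)$, and no point of $B_1$ with
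$x_n<\psi(x')-g(|x'|)$.
\end{defn}
The basic estimate, proved in section \ref{sec:barrier}, says that an
approximate solution is close to the exact one.
\begin{theorem}\label{th:stab}
Let $M\geq1$. Let $g$ be a function on $(0,1]$ such that $g/r^2$ is
nondecreasing, $g/r^{n+2}$ is nonincreasing, and $1/M\leq g(1)\leq M$. Let
$h\in C^2(D_1)\cap C(\overline{D_1})$ satisfy
\[
h(0)=0,\qquad [h]\leq Mr,\qquad |N[h]|\leq g(r)/r.
\]
If $\pa\Omega$ lies within $g$ of $h(\cdot,0)$, then
\[
|x_n-\rho(x)-h(x',\rho(x))|\leq CG(|x|),\qquad
G(r)=g(r)+r^{n+1}\int_r^1\frac{g(s)}{s^{n+2}}\,ds,
\]
on $\Omega\cap B_{r_1}$, where $C$ and $r_1>0$ depend only on $n$ and $M$.
\end{theorem}

A \emph{formal solution of order $k$ at $a$} is a polynomial $Q$ of degree
at most $k$ such that $Q(a)=0$ and $F[Q]=O(|x-a|^k)$. Let $\om_k=\om$ for
$k<n$, and $\om_n=\oms$. Taking a polynomial for $h$, we obtain in section
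\ref{sec:point} a result which requires regularity at one point only.
\begin{theorem}\label{th:point}
Let $1\leq k\leq n$ and $M\geq 1$. Let $P(y)=O(|y|^2)$ be a polynomial of
degree at most $k$, with coefficients bounded by $M$. If $\pa\Omega$ lies
within $Mr^k\om(r)$ of $P$, there is a formal solution $Q$ of order $k$ at
$0$, determined by $P$, such that
\[
|\rho-Q|\leq C|x|^k\om_k(|x|)\quad\text{on }\Omega\cap B_{r_1}.
\]
The constants $C$, $r_1$, and a bound on the coefficients of $Q$, depend
only on $n$ and $M$.
\end{theorem}
Scaled interior estimates turn such expansions into regularity (section
\ref{sec:glue}).
\begin{theorem}\label{th:glue}
Let $\Omega$ be of class $C^1$, $1\leq k\leq n$, and let $\mu$ be a
modulus. Assume that at each $a\in\pa\Omega$ there is a formal solution
$Q_a$ of order $k$ such that $|\rho-Q_a|\leq C|x-a|^k\mu(|x-a|)$ on
$\Omega\cap B_{r_1}(a)$. Assume that $C$, $r_1$ and the bounds on the
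coefficients of $Q_a$ are uniform in $a$. Then $\rho\in C^{k,\mu}(\Ob)$.
\end{theorem}
For $k=n$, we identify the term which is responsible for the loss from
$\om$ to $\oms$. To this end, we add to $h$ a Poisson integral for $L$ and
a logarithmic term (section \ref{sec:exp}). Let
$c_n^{-1}=\int_{\RR^{n-1}}(1+|z|^2)^{-n}dz$, and assume, after a dilation,
that $r_0=1$.
\begin{theorem}\label{th:exp}
Let $\Omega$ be of class $C^{n,\om}$, in adapted coordinates at $a$. Let
$h_0=O(r^2)$ be a polynomial of degree at most $n+1$ such that
\[
h_0(y,0)=P_a(y)+O(|y|^{n+1}),\qquad N[h_0]=bt^n+O(r^{n+1}),
\]
where $b$ is a constant. Let $\zeta=\varphi_a-h_0(\cdot,0)$ and
\[
T(r)=c_n\int_{r<|z|<1}\frac{\zeta(z)}{|z|^{2n}}\,dz+\frac b{n+1}\ln\frac1r.
\]
Then there is a formal solution $Q$ of order $n$ such that
\begin{equation}\label{eq:exp}
\rho=Q-\rho^{n+1}T(|x|)+O(|x|^n\om(|x|))\quad\text{on }\Omega\cap B_{r_1}.
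\end{equation}
If, moreover, $\rho\in C^{n,\om}(\Ob)$, then $T(r)=O(\om(r)/r)$. All
bounds depend only on $\Omega$, $\om$ and a bound on the coefficients of
$h_0$.
\end{theorem}

Theorem \ref{th:main} is deduced in section \ref{sec:main}, and theorems
\ref{th:two} and \ref{th:three} in section \ref{sec:low}. Section
\ref{sec:prel} contains the algebraic preliminaries, and section
\ref{sec:balls} a first comparison argument.


\section{Preliminary computations}\label{sec:prel}

\subsection{Moduli and charts}

For any modulus, $\om(r)/r$ is nonincreasing, and $\om(r)\geq r$ on
$[0,1]$. With $\ell(r)=1+\ln(1/r)$, it follows that, for $0<r\leq1$,
\begin{equation}\label{eq:mod}
\max(\om(r),r\ell(r))\leq\oms(r)\leq\om(r)\ell(r),\qquad
\int_r^1\frac{\oms(s)}s\,ds\leq\frac{\om(r)}r\int_0^1\ell
 =\frac{2\om(r)}r.
\end{equation}

If $\Omega$ is of class $C^{k,\om}$, the functions $\varphi_a$ are bounded
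in $C^{k,\om}$ uniformly in $a$, by the implicit function theorem. The
equation $F[\rho]=0$ is invariant under
$\rho\mapsto\lambda\rho(\cdot/\lambda)$. We shall see that condition
(\ref{eq:crit}) is also unaffected by dilations and by the choice of
$r_0$. We may therefore assume that $r_0=1$, and that each $\varphi_a$
describes $\Omega$ in the whole of $B_1(a)$.

\subsection{The equation for the level sets}\label{ssec:hodo}

For $\Psi=t+h(y,t)$, define
\begin{align*}
N[h]={}&t\left(\Psi_t^2\Delta_y\Psi-2\Psi_t\nabla_y\Psi\cdot\nabla_y\Psi_t
   +(1+|\nabla_y\Psi|^2)\Psi_{tt}\right)\\
 &+\frac n2\Psi_t\left(1+|\nabla_y\Psi|^2-\Psi_t^2\right).
\end{align*}
Then $\mathcal R[h]=N[h]-Lh$ is a polynomial in $(\nabla h,t\nabla^2h)$
without constant or linear terms. Hence
\begin{equation}\label{eq:quad}
|\mathcal R[h]-\mathcal R[\bar h]|\leq C([h]+[\bar h])[h-\bar h],
\end{equation}
where $C$ depends on $n$ and on a bound for $[h]$ and $[\bar h]$.

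Assume $\Psi_t>0$. Let $\sigma(x)$ be of class $C^2$, and let
$Z(x)=x_n-\Psi(x',\sigma(x))$. We have
\[
-\Delta Z=\Delta_y\Psi+2\nabla_y\Psi_t\cdot\nabla_{x'}\sigma
 +\Psi_{tt}|\nabla\sigma|^2+\Psi_t\Delta\sigma.
\]
At a critical point of $Z$, $\nabla\sigma=(-\nabla_y\Psi,1)/\Psi_t$, and
therefore
\begin{equation}\label{eq:touch}
\sigma\Delta Z=-\Psi_t^{-2}N[h]-\Psi_tF[\sigma].
\end{equation}

If $h=O(r^2)$ is smooth near the origin, the equation
$x_n=\rho_h+h(x',\rho_h)$ defines a smooth function
$\rho_h=x_n+O(|x|^2)$. For $\sigma=\rho_h$ we have $Z\equiv0$, so that
\begin{equation}\label{eq:FN}
F[\rho_h]=-\Psi_t^{-3}N[h].
\end{equation}
Changing $\rho_h$ by a smooth function which is $O(|x|^{k+1})$ changes
$F[\rho_h]$ by $O(|x|^k)$. Thus, if $N[h]=O(r^k)$, the Taylor polynomial
of $\rho_h$ of degree $k$ is a formal solution of order $k$.

Finally, for any function $m(r)$,
\begin{equation}\label{eq:radial}
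L(t^{n+1}m)=t^{n+2}\left(m''+\frac{2n+1}rm'\right),\qquad
L(t^{n+1}\ln t)=(n+1)t^n.
\end{equation}

\subsection{Formal solutions}\label{ssec:formal}

\begin{lemma}\label{lem:formal}
Let $k\leq n+1$, and let $P(y)=O(|y|^2)$ be a polynomial of degree at most
$k$. There is a unique polynomial $h=O(r^2)$ of degree at most $k$,
without a term in $t^{n+1}$, such that $h(y,0)=P(y)$ and
\[
N[h]=O(r^k)\ \text{ if }k\leq n,\qquad
N[h]=b(P)t^n+O(r^{n+1})\ \text{ if }k=n+1,
\]
for some constant $b(P)$. This constant and the coefficients of $h$ are
polynomials in the coefficients of $P$.
\end{lemma}
\begin{proof}
Let $h_{(j)}=\sum_{i=0}^jt^iq_i(y)$ be the homogeneous part of $h$ of
degree $j\geq2$; the term $q_0$ is prescribed by $P$. The part of $N[h]$
of degree $j-1$ is the sum of $Lh_{(j)}$ and of terms which involve only
$h_{(2)},\dots,h_{(j-1)}$. The coefficient of $t^{i-1}$ in $Lh_{(j)}$ is
\[
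i(i-1-n)q_i+\Delta q_{i-2},\qquad 1\leq i\leq j,\quad q_{-1}=0.
\]
We may therefore cancel these coefficients one after the other, in exactly
one way, except when $i=j=n+1$. In that case a multiple of $t^n$ remains.
\end{proof}

For $P$ of degree at most $n$, we apply the lemma with $k=n+1$ and define
\[
\beta(P)=\frac{b(P)}{(n+1)c_n}.
\]
By uniqueness, $\beta(0)=0$, $\beta$ is invariant under $O(n-1)$, and
$\beta(\lambda P(\cdot/\lambda))=\lambda^{-n}\beta(P)$. The integral in
$\Theta_a$ has the same homogeneity, and a change of $r_0$ adds a bounded
quantity to $\Theta_a$. This justifies the normalization $r_0=1$.

For $j=2$, the recursion gives $h_{(2)}=P_{(2)}+\frac12Ht^2$, where
$H=\Delta P(0)/(n-1)$ is the mean curvature. Consequently,
\begin{equation}\label{eq:Q2}
\rho_h=x_n-P_{(2)}(x')-\tfrac12Hx_n^2+O(|x|^3).
\end{equation}


\section{Comparison with balls}\label{sec:balls}

If $\rho_1$ and $\rho_2$ are positive solutions of $F=0$, then
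$\rho_1/\rho_2$ has no local maximum $\lambda>1$. Indeed, at such a point,
$\nabla\rho_1=\lambda\nabla\rho_2$ and
$\Delta\rho_1\leq\lambda\Delta\rho_2$, so that
$F[\rho_1]\leq\frac n2(1-\lambda^2)<0$. The functions
$\pm(R^2-|x-z|^2)/(2R)$ solve $F=0$. Using them with radii slightly less
than $R$, and passing to the limit, we find that, in $\Omega$,
\begin{equation}\label{eq:balls}
\begin{aligned}
\rho&\geq\frac{R^2-|x-z|^2}{2R}&&\text{if }B_R(z)\subset\Omega,\\
\rho&\leq\frac{|x-z|^2-R^2}{2R}&&\text{if }B_R(z)\cap\Omega=\emptyset.
\end{aligned}
\end{equation}
In particular, $\rho\geq d/2$.

The next lemma uses balls whose radius depends on the point, as in
\cite[th.~3.1]{HS}.
\begin{lemma}\label{lem:first}
If $M\geq1$ and $\pa\Omega$ lies within $Mr\om(r)$ of $0$, then
\[
|\rho(x)-x_n|\leq C(M)|x|\om(|x|)\quad\text{for }x\in\Omega,\ |x|\leq1/(2M).
\]
\end{lemma}
\begin{proof}
Fix $x$, and let $s=|x|$, $\delta=Ms\om(s)$ and $R=s^2/(4\delta)$. Then
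$\delta\leq1/2$ and $R\leq1/4$. For every $\tau>0$,
\[
M\tau\om(\tau)\leq\delta\max(1,\tau^2/s^2)\leq\delta+\tau^2/(2R).
\]
The balls $B_R(\pm(\delta+R)e_n)$ lie in $B_1$, and their points $\xi$
satisfy $\pm\xi_n>\delta+|\xi'|^2/(2R)$. The upper ball is therefore
contained in $\Omega$, and the lower one does not meet it. By
(\ref{eq:balls}),
\[
x_n-\delta-\frac{|x-\delta e_n|^2}{2R}\leq\rho(x)\leq
x_n+\delta+\frac{|x+\delta e_n|^2}{2R}.
\]
Since $\delta\leq Ms$, both fractions are at most $2(1+M)^2\delta$.
\end{proof}


\section{Construction of sub- and super-solutions and proof of theorem
\ref{th:stab}}\label{sec:barrier}

Let $g$ be as in the theorem. For $0<r\leq R\leq1$, let
\[
G_R(r)=g(r)+r^{n+1}\int_r^Rg(s)s^{-n-2}ds.
\]
For $r\leq s\leq R$, we have $g(s)\leq g(R)(s/R)^2$ and
$g(s)\leq g(r)(s/r)^{n+2}$. Since $n\geq2$, these give respectively
\begin{equation}\label{eq:GR}
G_R(r)\leq2g(R)(r/R)^2,\qquad G_R(r)\leq g(r)R/r.
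\end{equation}

\subsection{A super-solution for $L$}

Homogeneous super-solutions made of two terms are used in
\cite[lemma 3.1]{HX}. We need a version which follows an arbitrary $g$ and
reaches the critical exponent $n+1$.
\begin{lemma}\label{lem:w}
There is a function $w\in C^2(D_R)\cap C(\overline{D_R})$ such that
\[
w\geq g(r),\qquad Lw\leq-g(r)/r,\qquad w+r[w]\leq C_0G_R(r),
\]
where $C_0$ depends only on $n$.
\end{lemma}
\begin{proof}
Fix $\theta\in C_c^\infty(\frac12,1)$, with $\theta\geq0$ and
$\int\theta=1$. The function
$2^{n+2}\int g(r\sigma)\theta(\sigma)d\sigma$ lies between $g$ and
$2^{n+2}g$, and has the same monotonicity properties. Replacing $g$ by it,
we may assume that $g$ is smooth and $r|g'|+r^2|g''|\leq Cg$.

Let $w_1=g(r)(1+t/r)$. Then $|\nabla w_1|+r|\nabla^2w_1|\leq Cg/r$ and
$\pa_tw_1=g/r+O(tg/r^2)$. Hence, for some $C_1=C_1(n)\geq1$,
\[
Lw_1\leq-(n-C_1t/r)\,g/r.
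\]
Next, let $w_2=t^{n+1}m(r)$, where
\[
m(r)=\int_r^R\sigma^{-2n-1}\int_0^\sigma s^{n-2}g(s)\,ds\,d\sigma.
\]
By (\ref{eq:radial}), $Lw_2=-(t/r)^{n+2}g/r$. Since $g$ is nondecreasing,
\[
0\leq m\leq\int_r^Rg(\sigma)\sigma^{-n-2}d\sigma,\qquad
|m'|+r|m''|\leq Cg/r^{n+2},
\]
so that $w_2+r[w_2]\leq CG_R$.

Take $w=w_1+C_1^{n+3}w_2$. With $\tau=t/r\in[0,1]$,
\[
Lw\leq-(n-C_1\tau+C_1^{n+3}\tau^{n+2})\,g/r.
\]
The bracket is at least $n-1$ if $\tau\leq1/C_1$, and at least $n$
otherwise.
\end{proof}

\subsection{The nonlinear comparison}

Constants now depend on $n$ and $M$. Since $|h|\leq Mr^2$ and
$g\leq Mr^2$, the boundary lies within $2Mr^2$ of $0$. Lemma
\ref{lem:first} gives $\rho=x_n+O(|x|^2)$. Therefore, for small
$x\in\Ob$, the quantities $r(x)=|(x',\rho(x))|$ and
$Z(x)=x_n-\rho-h(x',\rho)$ satisfy
\begin{equation}\label{eq:rough}
|x|/2\leq r(x)\leq2|x|,\qquad |Z(x)|\leq C_2|x|^2.
\end{equation}

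Let $A=4^{n+2}(C_2+M)$ and $\Lambda=AR^2/g(R)$, where $R$ is still to be
chosen. Note that $\Lambda\geq A/M\geq2$. By lemma \ref{lem:w} and
(\ref{eq:GR}),
\[
[\Lambda w]\leq2C_0Ar,\qquad [\Lambda w]\leq C_0\Lambda Rg/r^2
\quad\text{in }D_R.
\]
If $R$ is small, then $[h]+[\Lambda w]\leq1/2$, and (\ref{eq:quad}) yields
\[
|\mathcal R[h\pm\Lambda w]-\mathcal R[h]|\leq C_3R\Lambda g/r,
\]
with $C_3$ independent of $R$. Fix $R$ so small that, in addition,
$C_3R<1/2$ and (\ref{eq:rough}) holds for $|x|\leq R$. Then
\begin{equation}\label{eq:strict}
\pm N[h\pm\Lambda w]\leq(1-\Lambda+C_3R\Lambda)\,g/r<0\quad\text{in }D_R.
\end{equation}

Consider $Z_\pm=Z\mp\Lambda w(x',\rho)$ on the closure of
$U=\Omega\cap B_{R/2}$. We claim that $Z_+\leq0\leq Z_-$ on $\pa U$. On
$\pa\Omega$, we have $\rho=0$, and
\[
|Z|=|x_n-h(x',0)|\leq g(|x'|)\leq\Lambda w.
\]
On $\pa B_{R/2}$, we have $r(x)\geq R/4$, and
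\[
\Lambda w\geq\Lambda g(R/4)\geq4^{-n-2}AR^2\geq|Z|.
\]
This proves the claim.

By (\ref{eq:touch}) and (\ref{eq:strict}), $\pm\Delta Z_\pm>0$ at every
critical point of $Z_\pm$ in $U$. Thus $Z_+$ has no interior maximum, and
$Z_-$ no interior minimum. It follows that, in $U$,
\[
|Z|\leq\Lambda w(x',\rho)\leq C_0\Lambda G(r(x)).
\]
Finally, $g(R)\geq R^{n+2}/M$, so that $\Lambda\leq AMR^{-n}$, and
$G(r(x))\leq CG(|x|)$ by (\ref{eq:rough}). Theorem \ref{th:stab} follows.


\section{From expansions to regularity}

\subsection{Proof of theorem \ref{th:point}}\label{sec:point}

If $k=1$, then $P=0$, and lemma \ref{lem:first} gives the result with
$Q=x_n$.

Let $2\leq k\leq n$, and let $h$ be given by lemma \ref{lem:formal}. Then
$[h]\leq Cr$ and $|N[h]|\leq Cr^k\leq Cr^{k-1}\om(r)$. Theorem
\ref{th:stab} applies with $g=M'r^k\om(r)$, where $M'$ depends only on $n$
and $M$. If $k<n$,
\[
r^{n+1}\int_r^1s^{k-n-2}\om(s)\,ds\leq
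r^n\om(r)\int_r^\infty s^{k-n-1}ds\leq r^k\om(r).
\]
If $k=n$, the left-hand side is at most $r^n\oms(r)$. In both cases,
$G\leq Cr^k\om_k(r)$.

Near the origin, $t\mapsto t+h(y,t)$ has derivative at least $1/2$. Hence
$|\rho-\rho_h|\leq C|x|^k\om_k(|x|)$. We take for $Q$ the Taylor
polynomial of $\rho_h$ of degree $k$. It is a formal solution by section
\ref{ssec:hodo}, and $\rho_h-Q=O(|x|^{k+1})$. This proves the theorem.

\subsection{Proof of theorem \ref{th:glue}}\label{sec:glue}

We use scaled interior estimates, as in \cite[section 5]{K1}. Let $x$ be
close to $\pa\Omega$, let $d=d(x)$, and let $a$ be a nearest boundary
point. For $|\xi|<1/2$, let
\[
\hat\rho(\xi)=\rho(x+d\xi)/d,\qquad \hat Q(\xi)=Q_a(x+d\xi)/d.
\]
All derivatives of $\hat Q$ are bounded, and all derivatives of
$F[\hat Q]$ are $O(d^k)$. We have $\hat\rho\geq1/4$ by (\ref{eq:balls}),
and $\hat\rho\leq C$ by assumption. Interior estimates \cite{GT} for
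equation (\ref{eq:u}) bound every derivative of $\hat\rho$ on $B_{1/3}$.
The difference $E=\hat\rho-\hat Q$ is $O(d^{k-1}\mu(d))$, and solves
\[
\hat\rho\,\Delta E-\frac n2\nabla(\hat\rho+\hat Q)\cdot\nabla E
 +(\Delta\hat Q)E=-F[\hat Q].
\]
This equation is uniformly elliptic, with coefficients bounded in every
$C^j(B_{1/3})$. Each derivative of $E$ at the origin is therefore
$O(d^{k-1}\mu(d))$. Returning to $\rho$, we obtain
\begin{equation}\label{eq:int}
|\nabla^k\rho(x)-\nabla^kQ_a|\leq C\mu(d),\qquad
|\nabla^{k+1}\rho(x)|\leq C\mu(d)/d.
\end{equation}

Next, let $a,\bar a\in\pa\Omega$, with $\delta=|a-\bar a|$ small. The set
$\Omega\cap B_\delta(a)$ contains a ball of radius $\delta/4$, on which
$|Q_a-Q_{\bar a}|\leq C\delta^k\mu(\delta)$. Since $Q_a-Q_{\bar a}$ is a
polynomial of degree at most $k$,
\begin{equation}\label{eq:jets}
|\nabla^kQ_a-\nabla^kQ_{\bar a}|\leq C\mu(|a-\bar a|).
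\end{equation}

Finally, let $x,\bar x\in\Omega$ be close to each other and to the
boundary, with $d(\bar x)\leq d(x)=d$ and $|x-\bar x|=\delta$. There are
two cases.
\begin{enumerate}
\item If $\delta\leq d/2$, we integrate the second estimate in
(\ref{eq:int}) along the segment from $x$ to $\bar x$. This gives
$|\nabla^k\rho(x)-\nabla^k\rho(\bar x)|\leq C\delta\mu(d)/d\leq
C\mu(\delta)$.
\item If $\delta>d/2$, the nearest boundary points satisfy
$|a-\bar a|\leq5\delta$. The same bound then follows from (\ref{eq:jets})
and the first estimate in (\ref{eq:int}).
\end{enumerate}
Thus $\nabla^k\rho$ has modulus of continuity $O(\mu)$, and the lower
derivatives are Lipschitz. This proves the theorem.


\section{The critical term and proof of theorem \ref{th:exp}}
\label{sec:exp}

\subsection{The Poisson integral}

Let $\chi\in C_c^\infty(\{|z|<2\})$ be equal to $1$ for $|z|\leq1$. The
function $\eta=\chi\zeta$ satisfies
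$|\eta|+|z||\nabla\eta|\leq C|z|^n\om(|z|)$. Define
\[
h_1(y,t)=c_n\int\frac{t^{n+1}\eta(z)\,dz}{(|y-z|^2+t^2)^n}
 =c_n\int\frac{\eta(y+tz)}{(1+|z|^2)^n}\,dz.
\]
Then $h_1(\cdot,0)=\eta$, and $Lh_1=0$ by (\ref{eq:radial}).
\begin{lemma}\label{lem:poisson}
In $D_1$, we have $[h_1]\leq Cr^{n-1}\oms(r)$ and
\[
h_1=c_nt^{n+1}\int_{r<|z|<1}\frac{\zeta(z)}{|z|^{2n}}\,dz+O(r^n\om(r)).
\]
\end{lemma}
\begin{proof}
By the second formula for $h_1$, each of its first derivatives has the
form
\[
t^{1-n}\int p\Big(\frac{z-y}t\Big)\cdot\nabla\eta(z)\,dz,\qquad
|p(z)|+(1+|z|)|\nabla p(z)|\leq C(1+|z|)^{1-2n}.
\]
Differentiating the kernel once more, we find
\[
[h_1]\leq C\int\frac{t^n|\nabla\eta(z)|}{(t+|y-z|)^{2n-1}}\,dz.
\]
The kernel in this integral has bounded mass, so the region $|z|\leq2r$
contributes $O(r^{n-1}\om(r))$. The region $|z|>2r$ contributes at most
$Ct^n\int_r^\infty\om(s)s^{-2}ds\leq Cr^{n-1}\oms(r)$.

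In the second statement, the region $|z|\leq2r$ contributes
$O(r^n\om(r))$ to both sides. For $|z|>2r$,
\[
\left|(|y-z|^2+t^2)^{-n}-|z|^{-2n}\right|\leq Cr|z|^{-2n-1}.
\]
Replacing the first kernel by the second causes an error of at most
$Cr^{n+2}\int_r^\infty\om(s)s^{-3}ds\leq Cr^n\om(r)$. The region $|z|>1$
then contributes $O(t^{n+1})$.
\end{proof}

\subsection{Proof of theorem \ref{th:exp}}

Let
\[
h=h_0+h_1+h_2,\qquad h_2=\frac b{n+1}\,t^{n+1}\ln\frac1t.
\]
Then $h(y,0)=\varphi_a(y)$ for $|y|\leq1$, and $Lh_2=-bt^n$ by
(\ref{eq:radial}). By (\ref{eq:mod}),
$[h_2]\leq Cr^n\ell(r)\leq Cr^{n-1}\oms(r)$. In particular $[h]\leq Cr$.
From (\ref{eq:quad}) and lemma \ref{lem:poisson},
\[
N[h]=(N[h_0]-bt^n)+(\mathcal R[h]-\mathcal R[h_0])=O(r^n\oms(r)).
\]
We apply theorem \ref{th:stab} with $g=Mr^{n+1}\oms(r)$ and $M$ large. By
the last inequality in (\ref{eq:mod}), $G(r)\leq Cr^n\om(r)$.

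Since $t^{n+1}\ln(r/t)=O(r^{n+1})$, lemma \ref{lem:poisson} gives
\[
h_1+h_2=t^{n+1}T(r)+O(r^n\om(r)).
\]
Moreover, $|T(r)|\leq C\oms(r)/r$, and $|T(r)-T(s)|\leq C\om(r)/r$ if
$r/2\leq s\leq2r$. Using (\ref{eq:rough}), we conclude that
\[
x_n=\rho+h_0(x',\rho)+\rho^{n+1}T(|x|)+O(|x|^n\om(|x|)).
\]
Subtracting the equation which defines $\rho_{h_0}$, we obtain
\[
(\rho_{h_0}-\rho)(1+O(|x|))=\rho^{n+1}T(|x|)+O(|x|^n\om(|x|)).
\]
The right-hand side is $O(|x|^n)$, so the factor $1+O(|x|)$ may be
dropped. This proves (\ref{eq:exp}), where $Q$ is the Taylor polynomial of
$\rho_{h_0}$ of degree $n$.

Assume now that $\rho\in C^{n,\om}(\Ob)$. On the normal $x=se_n$,
(\ref{eq:exp}) gives $\rho-Q=O(s^n\oms(s))=o(s^n)$. Hence $Q(se_n)$ is the
Taylor polynomial of $s\mapsto\rho(se_n)$, and $\rho-Q=O(s^n\om(s))$.
Since $\rho(se_n)=s+O(s^2)$, a second use of (\ref{eq:exp}) gives
$T(s)=O(\om(s)/s)$ for small $s$. For other values of $s$, this bound is
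trivial. The proof is complete.


\section{Proof of theorem \ref{th:main}}\label{sec:main}

\subsection{The boundary is as regular as $v$}\label{ssec:nec}

Assume $\rho\in C^k(\Ob)$, $k\geq1$, and let $\Omega$ be given locally by
$x_n>\varphi(x')$, with $\varphi$ Lipschitz. Since $\rho\geq d/2$, we have
$\rho(y,\varphi(y)+s)\geq cs$. Hence $\pa_n\rho\geq c>0$ on the boundary.
For small $t>0$, the set $\{\rho=t\}$ is therefore locally a graph
$x_n=\psi(y,t)$, and $\psi(\cdot,t)\to\varphi$ as $t\to0$.

The derivatives $\nabla_y^j\psi$, $1\leq j\leq k$, are polynomials in
$1/\pa_n\rho$ and in the derivatives of $\rho$ of order at most $j$. They
converge uniformly as $t\to0$, so that $\varphi\in C^k$. The same formulae
show that $\varphi\in C^{k,\om}$ if $\rho\in C^{k,\om}(\Ob)$.

\subsection{Parts (i) and (ii)}

Let $\Omega$ be of class $C^{k,\om}$, $1\leq k\leq n$. By Taylor's
formula, theorem \ref{th:point} applies in adapted coordinates at every
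boundary point, with the same $M$. By theorem \ref{th:glue},
$\rho\in C^{k,\om_k}(\Ob)$. Together with section \ref{ssec:nec}, this
proves (ii) and the first statement in (iv). It also proves (i), because a
bounded domain of class $C^k$ is of class $C^{k,\om}$ for some $\om$, and
$\om_k$ is again a modulus.

\subsection{Part (iii)}

By section \ref{ssec:nec}, we may assume that $\Omega$ is of class
$C^{n,\om}$. Take for $h_0$ the polynomial given by lemma \ref{lem:formal}
with $k=n+1$ and $P=P_a$. Then $T=c_n\Theta_a$. If (\ref{eq:crit}) holds,
(\ref{eq:exp}) shows that theorem \ref{th:glue} applies with $\mu=\om$.
The converse is the last assertion of theorem \ref{th:exp}.

\subsection{Optimality of $\oms$}

With $\theta$ as in the proof of lemma \ref{lem:w}, let
\[
\varphi(y)=|y|^n\int\om(|y|\sigma)\theta(\sigma)\,d\sigma.
\]
Then $\varphi\geq\frac12|y|^n\om(|y|)$, and
$|\nabla^j\varphi|\leq C_j|y|^{n-j}\om(|y|)$ for all $j$. Considering
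separately the cases $|y-\bar y|\leq|y|/2$ and $|y-\bar y|>|y|/2$, we see
that $\varphi\in C^{n,\om}$.

Let $\Omega$ be a bounded domain which is given by $x_n>\varphi(x')$ near
the origin, and is smooth elsewhere. Since $P_0=0$ and $\oms(r)/r\to\infty$
as $r\to0$, we have, for small $r$,
\[
\Theta_0(r)\geq c\int_r^{r_0}\om(s)s^{-2}ds\geq c'\oms(r)/r.
\]
If $v\in C^{n,\mu}(\Ob)$, part (iii), applied with $\mu$, gives
$\oms\leq C\mu$. This completes the proof of theorem \ref{th:main}.


\section{Dimensions two and three}\label{sec:low}

\subsection{Proof of theorem \ref{th:two}(i)}

Here $P_a=\kappa y^2/2$, and $\beta(P_a)$ is a polynomial in $\kappa$. On
a disk, $v$ is smooth and $\varphi_a-P_a=O(y^4)$. By theorem
\ref{th:main}(iii), this polynomial vanishes for all $\kappa>0$. Hence
$\beta=0$.

Let $\Omega$ be of class $C^{2,\om}$, let $s$ be the parameter of $a$, and
let $\zeta=\varphi_a-P_a$. Since $|\zeta|+|y\zeta'|\leq Cy^2\om(|y|)$, two
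integrations by parts give
\[
\Theta_a(r)=\frac16\int_{r<|y|<1}\frac{\zeta''(y)}{y^2}\,dy+O(\om(r)/r).
\]
The arc length from $a$ is $\sigma=y+O(y^3)$, and
\[
\zeta''(y)=\kappa(s+\sigma)-\kappa(s)+O(y^2),\qquad
\frac{dy}{y^2}=(1+O(\sigma^2))\frac{d\sigma}{\sigma^2}.
\]
Thus $6\Theta_a(r)$ differs from the integral in the statement by
$O(\om(r)/r)$, and the result follows from theorem \ref{th:main}(iii).

\subsection{Proof of theorem \ref{th:two}(ii)}

We use the classical formula $v=(1-|f|^2)/|f'|$ \cite{BF}.

Assume that $f\in C^{k,\om}(\Ob)$ and $f'\neq0$ on $\Ob$. Then
$m=1/|f'|\in C^{k-1,\om}(\Ob)$. Every term in the Leibniz formula for
$\nabla^kv$ has modulus $O(\om)$, except possibly $E=(1-|f|^2)\nabla^km$.
Cauchy's estimates give $|f^{(k+j)}|\leq C\om(d)/d^j$ for $j=1,2$. Since
$1-|f|^2=O(d)$, we find $|E|+d|\nabla E|\leq C\om(d)$. The two cases at
the end of section \ref{sec:glue} show that $E$ also has modulus $O(\om)$.

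Conversely, let $v\in C^{k,\om}(\Ob)$, and let $z=x_1+ix_2$. By section
\ref{ssec:nec}, $\Omega$ is of class $C^{k,\om}$. By theorem
\ref{th:point} and (\ref{eq:Q2}), the Hessian of $v$ at a boundary point
is $-2\kappa$ times the identity. Hence $v_{zz}=0$ on $\pa\Omega$. Using
$v$ as one of the local coordinates, we deduce that
\[
q=v_{zz}/v\in C^{k-3,\om}(\Ob).
\]
Let $\xi_1=(f')^{-1/2}$ and $\xi_2=f\xi_1$. Then
$\xi_1\xi_2'-\xi_1'\xi_2=1$, so that $\xi_1$ and $\xi_2$ solve a common
equation $\xi''=\tilde q\xi$. Since $v=|\xi_1|^2-|\xi_2|^2$, we have
$\tilde q=q$. Integrating along paths of bounded length in $\Omega$, we
see that $\xi_j$ and $\xi_j'$ are bounded. The equation then gives
$\xi_j\in C^{k-1,\om}(\Ob)$. Finally, $|\xi_2|\leq|\xi_1|$ implies
$1\leq|\xi_1|(|\xi_1'|+|\xi_2'|)$. Thus $f'=\xi_1^{-2}$ belongs to
$C^{k-1,\om}(\Ob)$ and does not vanish.

\subsection{Proof of theorem \ref{th:three}}

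We first recall the computation of the obstruction for a smooth surface
$S\subset\RR^3$ \cite{ACF,GW}. Let $\delta$ be the signed distance to $S$.
Let $q=2(H^2-K)$ and $W=\Delta_SH+qH$, and extend these functions as
constants along the normals. Then
\[
\Delta\delta=-2H-(2H^2+q)\delta-(2H^3+3Hq)\delta^2+O(\delta^3).
\]
For $\tilde\rho=\delta-\frac12H\delta^2-\frac13q\delta^3$, we find
\begin{align*}
\Delta\tilde\rho&=-3H-3q\delta-\tfrac12(\Delta_SH)\delta^2+O(\delta^3),\\
|\nabla\tilde\rho|^2-1&=-2H\delta+(H^2-2q)\delta^2+2Hq\delta^3+O(\delta^4),
\end{align*}
and therefore $F[\tilde\rho]=-\frac12W\delta^3+O(\delta^4)$.

In adapted coordinates at $a\in S$, we have $\tilde\rho=\rho_{\tilde h}$
for a smooth function $\tilde h=O(r^2)$, and $S$ is the graph of
$\tilde h(\cdot,0)$. Let $h_0$ be the Taylor polynomial of $\tilde h$ of
degree $4$. By (\ref{eq:FN}),
\begin{equation}\label{eq:will}
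N[h_0]=\tfrac12W(a)t^3+O(r^4).
\end{equation}

Assume that $\pa\Omega$ is a smooth Willmore surface, and take
$S=\pa\Omega$. In theorem \ref{th:exp}, we have $b=0$ and
$\zeta=O(|y|^5)$, so that $T$ is bounded uniformly in $a$. Theorem
\ref{th:glue} gives $v\in C^{3,1}(\Ob)$.

Conversely, assume that $v\in C^{3,1}(\Ob)$. By section \ref{ssec:nec},
$\pa\Omega$ is locally the graph of a function $\varphi\in C^{3,1}$. By
Rademacher's theorem, $\nabla^3\varphi$ is differentiable at almost every
point $y_0$. For such a point, let $a=(y_0,\varphi(y_0))$, and let $S$ be
the graph of the Taylor polynomial of $\varphi$ of degree $4$ at $y_0$. In
adapted coordinates at $a$, the polynomial $h_0$ attached to $S$ satisfies
the assumptions of theorem \ref{th:exp}, with $\zeta=o(|y|^4)$. By
(\ref{eq:will}),
\[
T(r)=\left(\tfrac18W(a)+o(1)\right)\ln\frac1r.
\]
The last assertion of theorem \ref{th:exp} says that $T$ is bounded. Hence
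$W(a)=0$.

The number $W(a)$ depends only on the derivatives of $\varphi$ at $y_0$ of
order at most four. The mean curvature $H\in C^{1,1}$ of $\pa\Omega$
therefore satisfies $\Delta_{\pa\Omega}H=-qH$ almost everywhere. The
coefficients and the right-hand side of this equation are of class
$C^{1,1}$, so that $H\in C^{3+\alpha}$ for every $\alpha<1$ \cite{GT}. The
prescribed mean curvature equation then gives $\varphi\in C^{5+\alpha}$.
Repeating these two steps, we find that $\varphi\in C^\infty$, and the
theorem is proved.
\begin{remark}
By \cite{ACF}, $v$ is smooth up to the boundary when $\pa\Omega$ is smooth
and the obstruction vanishes. In three dimensions, a hyperbolic radius of
class $C^{3,1}(\Ob)$ is therefore of class $C^\infty(\Ob)$.
\end{remark}


\end{document}
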